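\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\MY}{\mathrm{MY}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{example}[dfn]{\it Example}
\newtheorem{remark}[dfn]{\it Remark}
\numberwithin{equation}{section}

\title[Miyaoka--Yau defects and CR curvature]{Miyaoka--Yau defects and the curvature of compact CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{32V05, 53C25, 53C07, 32S05, 32Q30}
\keywords{CR manifold, Sasakian manifold, Chern--Moser tensor, Higgs bundle, Uniformization, Complex Plateau problem}

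\begin{document}

\begin{abstract}
We prove that the total Chern--Moser curvature of a compact strongly pseudo-convex CR manifold of dimension at least five is bounded below by the Miyaoka--Yau defects of the singularities which it encloses.
The bound is attained by the Sasakian manifolds uniformized by Hermitian symmetric spaces, and it gives a sharp curvature criterion for regularity in the complex Plateau problem.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the place of uniformized Sasakian manifolds among all compact CR manifolds.
Belgun \cite{Bel} showed that compact Sasakian $3$-manifolds deform to locally homogeneous ones.
In higher dimensions, Kasuya and Miyatake \cite{KM} carried Simpson's uniformization theory \cite{Si} over to Sasakian manifolds, using the correspondence of \cite{BK}.
Their numerical criterion is the vanishing of the Miyaoka--Yau defect, and it detects the geometry attached to the complex ball.

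These results depend on the Reeb foliation.
When a Sasakian manifold is moved as a real hypersurface in its cone, the transverse K\"ahler structure is in general lost, and so are the basic Chern classes.
Two questions arise.
Does the defect still control the geometry of the resulting infinite dimensional family of CR manifolds?
Within this family, what distinguishes the geometries attached to the other Hermitian symmetric spaces, whose defect is positive?

We answer both in terms of the Chern--Moser tensor $S$.
Let $M$ be a compact connected strongly pseudo-convex CR manifold of dimension $2n+1\ge 5$.
Its {\em Chern--Moser energy}
\[
\W(M)=\frac{1}{(2\pi)^{n+1}}\int_M\Big(\frac{n+1}{n(n-1)}|S|^2\Big)^{\frac{n+1}{2}}\theta\wedge(d\theta)^n
\]
does not depend on the contact form $\theta$, and it vanishes exactly when $M$ is spherical.
It is the CR counterpart of the conformally invariant Weyl energy.
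The Weyl energy of a $4$-manifold is bounded below by means of the signature, and finer sharp bounds are due to Gursky \cite{Gu}.
In CR geometry, characteristic forms built from $S$ have been used to define global invariants and to obstruct spherical structures \cite{BE,Ma,Ta}.
We know of no earlier sharp positive lower bound for $\W$ outside the Sasakian class.

The manifold $M$ bounds a unique normal Stein space $\Omega$, and we say that $M$ {\em encloses} the germs $(\Omega,x)$, $x\in\Omega$.
A compact Sasakian manifold $(\Sigma,\eta)$ encloses the vertex of its cone.
For such $\Sigma$, of dimension $2n+1$, put $\ell=[d\eta]/2\pi$ and $\langle\alpha\rangle=\frac1{2\pi}\int_\Sigma\alpha\wedge\eta$ for basic classes $\alpha$, and define
\begin{gather*}
v(\Sigma)=\langle\ell^n\rangle,\qquad
\MY(\Sigma)=\big\langle\big(2(n+1)c_{2,B}-n\,c_{1,B}^2\big)\ell^{n-2}\big\rangle,\\
m(\Sigma)=\frac{\max\{\MY(\Sigma),0\}^{(n+1)/2}}{v(\Sigma)^{(n-1)/2}}.
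\end{gather*}
Up to a positive constant, $\MY(\Sigma)$ is the integral in \cite[Theorem 1.2]{KM}.
Our first result is the following.

\begin{thm}\label{IA}
Suppose that $M$ encloses, at distinct points, the vertices of the cones over compact Sasakian manifolds $\Sigma_1,\dots,\Sigma_k$.
Then
\[
\W(M)\ \ge\ m(\Sigma_1)+\dots+m(\Sigma_k).
\]
If $\Sigma$ is $\eta$-Einstein and $|S|$ is constant on $\Sigma$, then $\W(\Sigma)=m(\Sigma)$.
\end{thm}

We assume no symmetry of $M$ and no closeness to a Sasakian manifold.
The $\Sigma_j$ may be irregular, and nothing is assumed about their first basic Chern classes.

For a Hermitian symmetric space $D$ of non-compact type and of dimension $n$, let $S^1(\bigwedge^nT_D^{1,0})$ carry the homogeneous Sasakian structure of \cite[Section 4.2]{KM}.
Theorem \ref{IA} shows that all these geometries are extremal, whatever the rank of $D$.

\begin{cor}\label{IB}
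Let $\Sigma$ be a compact Sasakian manifold which is locally isomorphic to $S^1(\bigwedge^nT_D^{1,0})$.
Then $\Sigma$ minimizes $\W$ among all compact CR manifolds enclosing the vertex of its cone.
The minimum is positive unless $D$ is the ball.
\end{cor}

For the ball we obtain a uniformization criterion which can be tested on CR manifolds without any symmetry.
Recall from \cite{KM} that an $A_B^1$-deformation replaces $\eta$ by $\eta+\tau$, with $\tau$ basic, and keeps the transverse holomorphic structure.

\begin{cor}\label{IC}
Let $\Sigma$ be a compact Sasakian manifold of dimension $2n+1\ge5$ with $c_{1,B}=-C[d\eta]$, $C>0$.
The following are equivalent.
\begin{enumerate}
\item Up to rescaling, some $A_B^1$-deformation of $\Sigma$ is locally isomorphic to $S^1(\bigwedge^nT_D^{1,0})$, where $D$ is the ball.
\item The vertex is enclosed by a compact spherical CR manifold.
\item The vertex is enclosed by compact CR manifolds of arbitrarily small energy.
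\end{enumerate}
If the Reeb flow is a free action of $\R/2\pi\Z$, then these conditions hold as soon as one CR manifold $M$ enclosing the vertex has $\W(M)<v(\Sigma)^{-(n-1)/2}$.
\end{cor}

Theorem \ref{IA} is a case of an inequality which holds for arbitrary isolated singularities (Theorem \ref{main}).
Applying it to singularities which need not be cones, we get our second result.

\begin{thm}\label{ID}
Let $k$ be the number of singular points of $\Omega$ which are local complete intersections.
Then
\[
\W(M)\ \ge\ 2(n+2)^{\frac{n+1}2}\,k .
\]
Equality holds for the link of the ordinary double point, and whenever equality holds all the $k$ points are ordinary double points.
Moreover,
\[
\W(M)\ \ge\ \Big(n+2-\frac1{n+2}\Big)^{\frac{n+1}2}\sum_x\big(\mu(x)+\mu'(x)\big).
\]
Here $x$ runs over the hypersurface singularities of $\Omega$, $\mu$ is the Milnor number, and $\mu'$ is the Milnor number of a general hyperplane section.
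\end{thm}

The complex Plateau problem asks when the variety bounded by $M$, constructed by Harvey and Lawson \cite{HL}, is smooth.
The criteria of Yau \cite{Ya}, Du--Gao--Yau \cite{DGY} and de Fernex \cite{dF} rest on the vanishing of Kohn--Rossi cohomology or of related invariants.
Theorem \ref{ID} gives a criterion in terms of an intrinsic curvature integral.

\begin{cor}\label{IE}
Suppose that $M$ lies in the boundary of a bounded strongly pseudo-convex domain in $\C^{n+2}$.
If $\W(M)<2(n+2)^{(n+1)/2}$, then $M$ bounds a smooth complex hypersurface.
The constant is optimal.
\end{cor}

This is a CR analogue of the theorem of Ekholm, White and Wienholtz \cite{EWW} on minimal surfaces whose boundary has total curvature less than $4\pi$.

The proofs replace the Reeb foliation by two Dirichlet problems on a resolution of $\Omega$.
The first is a Monge--Amp\`ere equation, whose solutions approximate a pluricomplex Green function (cf.\ \cite{De}) and give contact forms of almost minimal volume.
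The second is Donaldson's Dirichlet problem \cite{Do} for Hermitian--Einstein metrics, which needs no stability.
We solve it for Simpson's Higgs bundle $\cO\oplus T$, with boundary values taken from Fefferman's metric \cite{Fe}.
The lower bound then comes from the Bogomolov--Gieseker integrand and Stokes' theorem.
The use of Chern classes localized on an exceptional divisor has antecedents in the work of Wahl \cite{Wa} on surfaces.
Chen and Sun \cite{CS} optimize over extensions of a bundle across a divisor in their study of singular Hermitian--Yang--Mills connections.

We do not prove that the minimizer in Corollary \ref{IB} is unique, and we do not compare it with CR structures which enclose other singularities.

\section{CR geometry and Sasakian geometry}

\subsection{The Chern--Moser tensor}
Throughout the paper $n\ge2$, and CR manifolds are compact, connected and strongly pseudo-convex.
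We put $d^c=\frac{\sqrt{-1}}2(\bar\partial-\partial)$, so that $dd^c=\sqrt{-1}\,\partial\bar\partial$.

Let $\theta$ be a contact form on $M$ with positive Levi form, and put
\[
dV_\theta=(2\pi)^{-n-1}\,\theta\wedge(d\theta)^n .
\]
The {\em Chern--Moser tensor} $S_{\alpha\bar\beta\gamma\bar\delta}$ is the totally trace-free part of the Tanaka--Webster curvature \cite{CM,We}.
Its squared norm is $\sum|S_{\alpha\bar\beta\gamma\bar\delta}|^2$ in a coframe with $d\theta=\sqrt{-1}\sum\theta^\alpha\wedge\bar\theta^\alpha$.
For a positive function $a$ we have $|S|_{a\theta}=a^{-1}|S|_\theta$.
Hence $\W(M)$ is independent of $\theta$.

By \cite{BdM,HL,Oh}, $M$ is the boundary of a relatively compact strongly pseudo-convex domain $\Omega$ in a normal Stein space which is smooth near $M$.
The space $\Omega$ is determined by $M$ and has finitely many singular points.
It has a smooth strictly plurisubharmonic defining function $\psi:\overline\Omega\to(-\infty,0]$.

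We shall use a standard identity, obtained by expanding the left-hand side (cf.\ \cite[Section 3]{Si}).
On $\C^N$, let $\omega=\sqrt{-1}\sum dz^j\wedge d\bar z^j$, and consider a matrix valued form
\[
F=\sum_{j,k}F_{j\bar k}\,dz^j\wedge d\bar z^k+\sum_{j<k}\big(F_{jk}\,dz^j\wedge dz^k+F_{jk}^*\,d\bar z^j\wedge d\bar z^k\big),\qquad F_{j\bar k}^*=F_{k\bar j}.
\]
Put $\Lambda F=\sum F_{j\bar j}$ and $|F|^2=\sum|F_{j\bar k}|^2+2\sum_{j<k}|F_{jk}|^2$, with Hilbert--Schmidt norms.
Then
\begin{equation}\label{HR}
N(N-1)\,\tr(F\wedge F)\wedge\omega^{N-2}=\big(|F|^2-|\Lambda F|^2\big)\,\omega^N .
\end{equation}

\subsection{Sasakian manifolds and their cones}
We refer to \cite{BG} for the facts in this subsection.
Let $(\Sigma,\eta)$ be a compact Sasakian manifold of dimension $2n+1$.
Its cone, together with the vertex, is a normal affine variety $C$.
Denote the radial function by $p\mapsto|p|$.
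Then $\Sigma=\{|p|=1\}$ and $\eta=d^c\log|p|^2$ on $\Sigma$.

The numbers $v(\Sigma)$ and $\MY(\Sigma)$ are unchanged by $A^1_B$-deformations.
Rescaling $\eta$ by $R$ multiplies them by $R^{n+1}$ and $R^{n-1}$, so it does not change $m(\Sigma)$.
Every Sasakian structure is a $C^\infty$-limit of quasi-regular ones with the same CR structure and the same cone $C$ (\cite[Theorem 7.1.10]{BG}).
The numbers $v$ and $\MY$ converge along such a sequence, since they are integrals of Chern forms of the Tanaka--Webster connection.

The next formula is classical in K\"ahler geometry.
We include the computation to fix the constant.

\begin{lemma}\label{Einstein}
If $\Sigma$ is $\eta$-Einstein, then
\[
\MY(\Sigma)=\frac{n+1}{n(n-1)}\int_\Sigma|S|^2\,dV_\eta .
\]
In particular, $\W(\Sigma)=m(\Sigma)$ if in addition $|S|$ is constant.
\end{lemma}

\begin{proof}
Let $R$ be the transverse curvature and $\lambda$ the transverse Einstein constant.
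Then
\[
S_{\alpha\bar\beta\gamma\bar\delta}=R_{\alpha\bar\beta\gamma\bar\delta}-\frac{\lambda}{n+1}(\delta_{\alpha\beta}\delta_{\gamma\delta}+\delta_{\alpha\delta}\delta_{\gamma\beta}),\qquad
|S|^2=|R|^2-\frac{2n\lambda^2}{n+1}.
\]
The class $2(n+1)c_{2,B}-nc_{1,B}^2$ is represented by $\frac1{4\pi^2}\big((n+1)\tr(R\wedge R)-\tr R\wedge\tr R\big)$.
By \eqref{HR}, $n(n-1)\MY(\Sigma)$ is the integral against $dV_\eta$ of
\[
(n+1)(|R|^2-n\lambda^2)-(n\lambda^2-n^2\lambda^2)=(n+1)|S|^2 .
\]
The last assertion follows from $\int_\Sigma dV_\eta=v(\Sigma)$.
\end{proof}

\subsection{The Chern--Moser tensor as a boundary value}
For a K\"ahler metric $g$ with curvature $R$, put
\[
\Theta_{j\bar kl\bar m}=R_{j\bar kl\bar m}+g_{j\bar k}g_{l\bar m}+g_{l\bar k}g_{j\bar m}.
\]
This tensor vanishes for the metric $-dd^c\log(1-|z|^2)$ of the ball.
The following is a version of a fact which underlies \cite{BE,Ma}.

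\begin{lemma}\label{bdry}
There is a K\"ahler metric $g$ on a collar of $M$ in $\Omega$ with the following properties.
\begin{enumerate}
\item Locally $g=-dd^c\log u$, where $u$ is a smooth defining function of $M$ which is positive in $\Omega$.
\item Let $\rho$ be a smooth defining function which is negative in $\Omega$, and let $\theta=d^c\rho|_M$.
Then $|\Theta|_g/|\rho|$ converges uniformly to $|S|_\theta$ at $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
In local holomorphic coordinates, put
\[
J(u)=(-1)^{n+1}\det\begin{pmatrix}u&u_{\bar k}\\ u_j&u_{j\bar k}\end{pmatrix}.
\]
Following Fefferman \cite{Fe}, start from a defining function $\tilde u$ which is positive in $\Omega$, and set
\begin{equation}\label{Feff}
u_1=\tilde u\,J(\tilde u)^{-1/(n+2)},\qquad u=u_1\Big(1+\frac{1-J(u_1)}{2(n+1)}\Big).
\end{equation}
Then $J(u)=1+O(u^2)$, and this equation determines $u$ modulo $O(u^3)$.
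The function $J(u)$ is invariant under a change of coordinates $z\mapsto z'$, provided that $u$ is multiplied by $|\det(\partial z'/\partial z)|^{2/(n+2)}$.
We take for $\tilde u$ a global section of the real line bundle with these transition functions.
Then $g=-dd^c\log u$ is well defined, and it is a K\"ahler metric near $M$.

Fix $p\in M$.
Give weight $1$ to $z\in\C^n$ and weight $2$ to $\zeta\in\C$.
By the Chern--Moser normal form \cite{CM}, there are coordinates $(z,\zeta)$ centered at $p$ in which $\Omega$ is given by $u'>0$, where
\[
u'=u_0-P(z,\bar z)+(\text{terms of weight}\ge5),\qquad u_0=\zeta+\bar\zeta-|z|^2 ,
\]
and $P$ is a real harmonic polynomial of bidegree $(2,2)$.
For the contact form $\theta'=-d^cu'|_M$ we have $S_{\alpha\bar\beta\gamma\bar\delta}(p)=-P_{\alpha\bar\beta\gamma\bar\delta}$, where the indices on $P$ denote derivatives.
Locally in $p$, the coordinates can be chosen to depend smoothly on $p$.
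The error terms below are therefore uniform in $p$.

Let $\tau_t(z,\zeta)=(tz,t^2\zeta)$, and write $f_t=t^{-2}f\circ\tau_t$.
Then $J(f_t)=J(f)\circ\tau_t$, so \eqref{Feff} commutes with $f\mapsto f_t$.
With all derivatives on compact sets, we have $u'_t=u_0-t^2P+O(t^3)$.
Since $P$ is harmonic,
\[
J(u_0-t^2P)=\det(\delta_{\alpha\beta}+t^2P_{\alpha\bar\beta})=1+O(t^4).
\]
Hence applying \eqref{Feff} to $u'$ changes $u'_t$ only by $O(t^3)$.
The result differs from $u$ by $O(u^3)$, which contributes $O(t^4)$ after rescaling.
Thus $u_t=u_0-t^2P+O(t^3)$.
Near $o=(0,1/2)$, the metric $\tau_t^*g$ therefore has the potential
\[
-\log u_0+t^2P/u_0+O(t^3).
\]

The first term is a potential for the metric of the ball, and this metric is the identity matrix at $o$.
All derivatives of $P/u_0$ of order at most $3$ vanish at $o$.
Its non-zero derivatives of order $4$ at $o$ are the $P_{\alpha\bar\beta\gamma\bar\delta}$.
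Consequently
\[
|\Theta|_g(\tau_t(o))=t^2|S|_{\theta'}(p)+O(t^3).
\]
Write $\rho=-au'$ with $a>0$.
Then $|\rho|(\tau_t(o))=a(p)t^2+O(t^3)$ and $|S|_\theta=a^{-1}|S|_{\theta'}$.
As $p$ and $t$ vary, the points $\tau_t(o)$ fill a collar of $M$.
This proves (2).
\end{proof}

\section{Higgs bundles over resolutions}

\subsection{Polarized resolutions}
We allow orbifolds as resolutions, because we shall need to twist bundles by fractional multiples of a divisor.

\begin{dfn}\label{pol}
Let $(V,x)$ be a normal germ of dimension $n+1$ which is smooth outside $x$.
A {\em polarized resolution} of $(V,x)$ consists of the following data.
\begin{enumerate}
\item A complex orbifold $Y$ and a proper holomorphic map $\pi:Y\to V$, which is an isomorphism of manifolds over $V\setminus\{x\}$, such that $\pi^{-1}(x)$ is a divisor $\bigcup E_i$.
We require that all isotropy groups act faithfully on the fibers of the line bundle of some divisor supported on $\bigcup E_i$.
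\item A divisor $E=\sum a_iE_i$, with real $a_i>0$, which has a {\em potential}.
This is a function $\rho$ such that $\rho-\sum a_i\log|s_i|^2$ is smooth in every chart, where $s_i$ is a local equation of $E_i$, and such that $dd^c\rho$ extends to a K\"ahler form near $\pi^{-1}(x)$.
\end{enumerate}
\end{dfn}

For a class $\alpha$ of degree $2n$ on $Y$, we write $\alpha\cdot E=\sum a_i\int_{E_i}\alpha$.
We put $H=-[E]\in H^2(Y,\R)$ and $v(E)=H^n\cdot E$.
The Poincar\'e--Lelong formula gives the equation of currents $dd^c\rho=\omega+2\pi[E]$, where $\omega$ is the smooth extension of $dd^c\rho$.
Hence $[\omega]=2\pi H$ and $v(E)>0$.

\begin{example}\label{blow}
By Hironaka's theorem, there is an ideal $\mathfrak a=(g_1,\dots,g_s)$, primary for the maximal ideal, whose blow-up $Y$ is smooth.
We may also require that a given primary ideal becomes invertible on $Y$.
Write $\mathfrak a\cO_Y=\cO_Y(-A)$.
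Then $(Y,A)$ is a polarized resolution.
A potential is $\log\sum|g_i|^2+|z|^2$, where $z$ is a local embedding of $V$.
\end{example}

For the rest of this section, fix a non-empty finite subset of $\Omega$ containing all the singular points, and fix a polarized resolution at each of its points.
They glue to $\pi:Y\to\overline\Omega$, where $Y$ is a compact orbifold with boundary $M$.
We denote the sum of the divisors by $E$.

A {\em global potential} is a potential $\rho$ on $Y$ such that $\rho|_M=0$ and such that $\omega=dd^c\rho$ is a K\"ahler form on all of $Y$.
By the maximum principle and Hopf's lemma, $\rho$ is negative in the interior and is a defining function of $M$.
For small $\delta\ge0$ we put
\[
Y_\delta=\{\rho\le-\delta\},\qquad M_\delta=\{\rho=-\delta\},\qquad \theta_\delta=d^c\rho|_{M_\delta}.
\]
For a closed $2n$-form $\alpha$ on $Y_\delta$, Stokes' theorem gives
\begin{equation}\label{Stokes}
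\int_{M_\delta}\theta_\delta\wedge\alpha=\int_{Y_\delta}\omega\wedge\alpha+2\pi\,[\alpha]\cdot E .
\end{equation}

\subsection{Two Dirichlet problems}
A {\em Higgs bundle} is a holomorphic vector bundle $\cE$ with a holomorphic $\mathrm{End}(\cE)$-valued $1$-form $\phi$ such that $\phi\wedge\phi=0$.
For a Hermitian metric $h$ with Chern connection $\nabla^h=\partial_h+\bar\partial$, the connection $\nabla^h+\phi+\phi^*$ has curvature
\[
F(h)=(\nabla^h)^2+[\phi,\phi^*]+\partial_h\phi+\bar\partial\phi^* .
\]
In unitary frames it has the form required in \eqref{HR}.

We use two existence theorems.
Let $(Z,\omega_Z)$ be a compact connected Hermitian manifold of dimension $N\ge2$ with non-empty smooth boundary.
\begin{itemize}
\item[(MA)] For $0<\epsilon\le1$, there is a function $f\in C^\infty(Z)$ with $f|_{\partial Z}=0$, $\omega_Z+dd^cf>0$ and $(\omega_Z+dd^cf)^N=\epsilon\,\omega_Z^N$.
This is \cite[Theorem 1.1]{GL}, with the subsolution $0$.
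The solution is unique by the maximum principle.
\item[(HE)] Suppose that $\partial\bar\partial\omega_Z^{N-1}=0$.
Then every Higgs bundle on $Z$ has a unique Hermitian metric $h$, smooth up to the boundary, with prescribed smooth boundary values and with $\Lambda F(h)=0$.
This is due to Donaldson \cite{Do} for K\"ahler manifolds and $\phi=0$.
For the stated form see \cite[Sections 3 and 5]{ZZZ}.
\end{itemize}

\begin{prop}\label{Dir}
\begin{enumerate}
\item For every $\epsilon>0$ there is a global potential such that $\int_MdV_{\theta_0}\le v(E)+\epsilon$.
\item For every global potential and every small $\delta\ge0$, the conclusion of {\rm(HE)} holds on $(Y_\delta,\omega)$.
\end{enumerate}
\end{prop}

\begin{proof}
We pass to an elliptic bundle over the orbifold, in the spirit of Belgun's use of $M\times S^1$.
Let $\cL$ be a Hermitian holomorphic line bundle on $Y$ on whose fibers the isotropy groups act faithfully.
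Let $\cL^\times$ be the complement of the zero section.
Then $Z=\cL^\times/2^{\Z}$ is a compact complex manifold with boundary, of dimension $n+2$.
The elliptic curve $T=\C^*/2^{\Z}$ acts on it, with quotient map $\varpi:Z\to Y$.

The form $\vartheta=\partial\log|\lambda|^2$, $\lambda\in\cL^\times$, descends to a $T$-invariant form on $Z$.
It satisfies $\partial\vartheta=0$, and $\bar\partial\vartheta$ is a pull-back from $Y$.
A K\"ahler form $\omega$ on $Y$ defines the $T$-invariant Hermitian form
\[
\omega_Z=\varpi^*\omega+\sqrt{-1}\,\vartheta\wedge\bar\vartheta .
\]
The form $\partial\bar\partial\omega_Z^{n+1}=(n+1)\,\varpi^*\omega^n\wedge\partial\bar\partial(\sqrt{-1}\,\vartheta\wedge\bar\vartheta)$ is the pull-back of a form of degree $2n+4$ on $Y$.
It is therefore zero.
Moreover, for a $2$-form $\beta$ on $Y$,
\[
\omega_Z^{n+2}=(n+2)\,\varpi^*\omega^{n+1}\wedge\sqrt{-1}\,\vartheta\wedge\bar\vartheta,\qquad
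\Lambda_{\omega_Z}\varpi^*\beta=\varpi^*\Lambda_\omega\beta .
\]
By uniqueness, the solutions of (MA) and (HE) with data pulled back from $Y$ or $Y_\delta$ are $T$-invariant.
So they descend and solve the corresponding equations on the orbifold.
This proves (2).

For (1), multiply the local potentials by cut-off functions equal to $1$ near the exceptional fibers, and add a large multiple of $\pi^*\psi$.
The sum is a global potential $\rho'$, with K\"ahler form $\omega'$.
By (MA), for small $\epsilon'>0$ there is a smooth function $f$ such that $\rho=\rho'+f$ is a global potential and $\omega^{n+1}=\epsilon'(\omega')^{n+1}$.
Taking $\alpha=\omega^n$ in \eqref{Stokes}, we get
\[
\int_MdV_{\theta_0}=v(E)+\frac{\epsilon'}{(2\pi)^{n+1}}\int_Y(\omega')^{n+1}.\qedhere
\]
\end{proof}

\subsection{A Bogomolov--Gieseker inequality with boundary}
For a vector bundle $\cE$ of rank $r$, let $\Delta(\cE)=2r\,c_2(\cE)-(r-1)c_1(\cE)^2$.
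This class is represented by $\frac r{4\pi^2}\tr(F^\circ\wedge F^\circ)$, where $F^\circ$ is the trace-free part of the curvature of any connection.

Fix a global potential $\rho$ and a small $\delta\ge0$.
Let $\cH$ be the complex tangent bundle of $M_\delta$, with the metric $\omega|_{\cH}=d\theta_\delta|_{\cH}$.

\begin{thm}\label{BG}
Let $(\cE,\phi)$ be a Higgs bundle of rank $r$ on $Y_\delta$, and let $h_0$ be a Hermitian metric on $\cE$ defined near $M_\delta$.
Then
\[
\frac{n(n-1)}{r}\,\Delta(\cE)H^{n-2}\cdot E\ \le\ \int_{M_\delta}\big|F^\circ(h_0)|_{\cH}\big|^2\,dV_{\theta_\delta}.
\]
\end{thm}

\begin{proof}
By Proposition \ref{Dir}, there is a metric $h$ with $\Lambda F(h)=0$ and with $h=h_0$ on $M_\delta$.
Put $\alpha=\tr(F^\circ(h)\wedge F^\circ(h))\wedge\omega^{n-2}$.
This form is closed, and $\omega\wedge\alpha\ge0$ by \eqref{HR} with $N=n+1$.
Hence \eqref{Stokes} gives
\[
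\frac{(2\pi)^{n+1}}r\,\Delta(\cE)H^{n-2}\cdot E\le\int_{M_\delta}\theta_\delta\wedge\alpha .
\]
The integrand on the right depends only on $G=F^\circ(h)|_{\cH}$.
Applying \eqref{HR} on $\cH$, with $N=n$, we obtain
\begin{equation}\label{step}
\frac{n(n-1)}r\,\Delta(\cE)H^{n-2}\cdot E\le\int_{M_\delta}\big(|G|^2-|\Lambda G|^2\big)\,dV_{\theta_\delta}.
\end{equation}
Let $G'$ be the component of $G$ which is orthogonal to the endomorphism valued multiples of $\omega|_{\cH}$.
Then
\[
|G|^2-|\Lambda G|^2=|G'|^2-\Big(1-\frac1n\Big)|\Lambda G|^2\le|G'|^2 .
\]

It remains to compare $h$ with $h_0$.
Near $M_\delta$ write $h=h_0s$, where $s=\mathrm{Id}+(\rho+\delta)b$ for a smooth endomorphism $b$.
Then
\[
\partial_h-\partial_{h_0}=s^{-1}\partial_{h_0}s=s^{-1}b\,\partial\rho+(\rho+\delta)\,s^{-1}\partial_{h_0}b .
\]
The forms $\partial\rho$ and $\bar\partial\rho$ vanish on $\cH$.
So the two Chern curvatures differ on $\cH$ by $b\,\bar\partial\partial\rho$.
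On $\cH$ we also have $\partial_h\phi=\partial_{h_0}\phi$.
The two adjoints of $\phi$ agree along $M_\delta$, and $\bar\partial\phi^*$ is the adjoint of $\partial_h\phi$.
Thus $F(h)|_{\cH}-F(h_0)|_{\cH}$ is an endomorphism valued multiple of $\omega|_{\cH}$.
It follows that $G'$ is also the corresponding component of $F^\circ(h_0)|_{\cH}$.
Hence $|G'|\le|F^\circ(h_0)|_{\cH}|$, and \eqref{step} gives the theorem.
\end{proof}

\section{Miyaoka--Yau defects and uniformizations}

\subsection{The inequality for arbitrary singularities}
On a complex manifold, the {\em canonical Higgs bundle} is $\cO\oplus T$, with $\phi(\xi)(f,\xi')=(0,f\xi)$ for tangent vectors $\xi,\xi'$.

\begin{dfn}
A {\em model} of $(V,x)$ is a polarized resolution $(Y,E)$ together with a Higgs bundle $\cE$ on $Y$ which is identified with the canonical Higgs bundle outside $\pi^{-1}(x)$.
We put
\[
q(\cE,E)=\frac{n+1}{n+2}\,\Delta(\cE)H^{n-2}\cdot E,\qquad
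w(x)=\sup\frac{\max\{q(\cE,E),0\}^{(n+1)/2}}{v(E)^{(n-1)/2}},
\]
where the supremum is taken over all models.
\end{dfn}

Models exist, since we can take $\cE=\cO_Y\oplus T_Y$ in Example \ref{blow}.
The number $w(x)$ depends only on the germ.
Its finiteness is a consequence of the next theorem, applied to a link of $x$.

\begin{thm}\label{main}
For distinct points $x_1,\dots,x_k$ of $\Omega$, we have
\[
\W(M)\ge w(x_1)+\dots+w(x_k).
\]
\end{thm}

\begin{proof}
Since $w\ge0$, we may assume that all the singular points are among the $x_j$.
Choose a model $(Y_j,E_j,\cE_j)$ at each $x_j$, with numbers $q_j$ and $v_j$.
For $t_j>0$, glue the models $(Y_j,t_jE_j,\cE_j)$ to the canonical Higgs bundle of $\Omega\setminus\{x_1,\dots,x_k\}$.
We obtain $Y$, $E$ and a Higgs bundle $\cE$ of rank $n+2$, with
\[
q(\cE,E)=\sum t_j^{n-1}q_j,\qquad v(E)=\sum t_j^{n+1}v_j .
\]
Given $\epsilon>0$, take the global potential $\rho$ of Proposition \ref{Dir}(1).

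Let $g$ be the metric of Lemma \ref{bdry}, and let $h_0=1\oplus g$ on $\cO\oplus T$ near $M$.
Since $g$ is K\"ahler, $\partial_{h_0}\phi=0$.
The coefficient of $dz^j\wedge d\bar z^k$ in $[\phi,\phi^*]$ is $-g_{j\bar k}$ on $\cO$, and it is the map $\partial_l\mapsto g_{l\bar k}\partial_j$ on $T$.
Therefore
\[
F(h_0)_{j\bar k}+g_{j\bar k}\,\mathrm{Id}=0\oplus\Theta_{j\bar k},
\]
where $\Theta$ is regarded as an $\mathrm{End}(T)$-valued form.
So $F^\circ(h_0)$ is the trace-free part of $0\oplus\Theta$.

By Lemma \ref{bdry}(1), $g+dd^c\log(-\rho)$ is smooth up to $M$.
On the complex tangent bundle $\cH$ of $M_\delta$ we thus have $g=\delta^{-1}\omega+O(1)$.
Measuring the form indices with $\omega|_{\cH}$, we get
\[
\big|F^\circ(h_0)|_{\cH}\big|\le(1+O(\delta))\,\delta^{-1}|\Theta|_g .
\]
By Lemma \ref{bdry}(2), the right-hand side converges uniformly to $|S|_{\theta_0}$ as $\delta\to0$.
We apply Theorem \ref{BG} on $Y_\delta$ for $\delta>0$ and let $\delta\to0$.
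Using H\"older's inequality, we find
\[
q(\cE,E)\le\frac{n+1}{n(n-1)}\int_M|S|^2_{\theta_0}\,dV_{\theta_0}\le\W(M)^{\frac2{n+1}}\big(v(E)+\epsilon\big)^{\frac{n-1}{n+1}} .
\]
Letting $\epsilon\to0$ gives
\[
\sum t_j^{n-1}q_j\le\W(M)^{\frac2{n+1}}\Big(\sum t_j^{n+1}v_j\Big)^{\frac{n-1}{n+1}} .
\]
By continuity this holds for all $t_j\ge0$.
Take $t_j^2=\max\{q_j,0\}/v_j$.
Both sums then become $\sum\max\{q_j,0\}^{(n+1)/2}v_j^{-(n-1)/2}$, so this number is at most $\W(M)$.
Finally, take the supremum over the models at each point.
\end{proof}

\subsection{Vertices of Sasakian cones}

\begin{prop}\label{cone}
Let $x$ be the vertex of the cone over a compact Sasakian manifold $\Sigma$.
Then $w(x)\ge m(\Sigma)$.
\end{prop}

\begin{proof}
By approximation and rescaling, we may assume that the Reeb flow is an effective action of $\R/2\pi\Z$.
It extends to an action of $\C^*$ on $C^\times=C\setminus\{x\}$ with $|t\cdot p|=|t|\,|p|$.
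The quotient $X$ is a compact K\"ahler orbifold with K\"ahler class $\ell$.
The basic Chern classes are the classes $c_i=c_i(T_X)$, and $\langle\alpha\rangle=\int_X\alpha$.

For a positive integer $b$, consider the orbifold
\[
Y=(C^\times\times\C)/\C^*,\qquad t\cdot(p,\zeta)=(t^b\cdot p,\ t^{-1}\zeta),
\]
with the maps $\pi(p,\zeta)=\zeta^b\cdot p\in C$ and $\sigma(p,\zeta)=[p]\in X$.
The exceptional divisor is $X_b=\{\zeta=0\}$.
The isotropy groups act faithfully on $\cO(X_b)$.
The pull-back of the radial function is $\varrho=|\zeta|^b|p|$, and $\log\varrho^2+\varrho^{2/b}$ is a potential for $E=bX_b$.
We have $H=\sigma^*\ell$.
Since the generic isotropy group along $X_b$ has order $b$, we also have $\sigma^*\alpha\cdot E=\langle\alpha\rangle$.
In particular $v(E)=v(\Sigma)$, which we denote by $v$.

Let $T'=T_Y(-\log X_b)$, and let $\xi=\zeta\partial_\zeta$ be the Euler field.
There is an exact sequence
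\[
0\to\cO\,\xi\to T'\to\sigma^*T_X\to0 .
\]
For $k\ge1$, put $T_k=T'+\cO(kX_b)\,\xi$, a subsheaf of the sheaf of meromorphic vector fields.
In local coordinates $(y,\zeta)$ it is freely generated by the $\partial_{y_i}$ and $\zeta^{-k}\xi$.
Hence it is an extension of $\sigma^*T_X$ by $\cO(kX_b)$.
Define
\[
\cE_k=\cO\oplus T_k,\qquad \cE_{-k}=\cO(-kX_b)\oplus T' .
\]
We have $T_Y\subset T_k$ and $\cO(-kX_b)\cdot T_Y\subset T'$.
So the canonical Higgs field extends holomorphically to both bundles, and they are models.

For $k\in\Z\setminus\{0\}$ and $\beta=k/b$, the total Chern class of $\cE_k$ is $\sigma^*\big((1-\beta\ell)\,c(T_X)\big)$.
With $s=\langle c_1\ell^{n-1}\rangle$, this gives
\[
\Delta(\cE_k)H^{n-2}\cdot E=\big\langle\big(2(n+2)c_2-(n+1)c_1^2\big)\ell^{n-2}\big\rangle-2s\beta-(n+1)v\beta^2 .
\]
Every non-zero rational number occurs as $\beta$.
Let $\beta$ tend to $-s/((n+1)v)$.
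Since $\frac{(n+1)^2}{n+2}=n+\frac1{n+2}$, the number $q(\cE_k,E)$ tends to
\[
\MY(\Sigma)+\frac1{n+2}\Big(\frac{s^2}v-\langle c_1^2\ell^{n-2}\rangle\Big).
\]
The term in parentheses is non-negative by the Hodge index theorem on $X$.
The proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{IA}]
The inequality follows from Theorem \ref{main} and Proposition \ref{cone}.
The statement on equality is in Lemma \ref{Einstein}.
\end{proof}

\subsection{Uniformizations}

\begin{proof}[Proof of Corollary \ref{IB}]
The transverse metric of $S^1(\bigwedge^nT_D^{1,0})$ is an invariant K\"ahler--Einstein metric of $D$.
Hence $\Sigma$ is $\eta$-Einstein and $|S|$ is constant.
By Theorem \ref{IA}, $\W(M)\ge m(\Sigma)=\W(\Sigma)$ for every $M$ enclosing the vertex.
By the formula for $S$ in the proof of Lemma \ref{Einstein}, $S=0$ exactly when the holomorphic sectional curvature of $D$ is constant.
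\end{proof}

\begin{remark}
The same argument applies to Sasakian manifolds whose transverse metric is locally that of an Einstein Hermitian symmetric space of compact type.
\end{remark}

\begin{proof}[Proof of Corollary \ref{IC}]
By the transverse Aubin--Yau theorem (\cite{EK}, \cite[Chapter 11]{BG}), there is a basic function $f$ such that $\eta+d^cf$ is $\eta$-Einstein.
This $A_B^1$-deformation $\Sigma'$ of $\Sigma$ is the hypersurface $\{|p|^2e^f=1\}$ in the cone, so it encloses the vertex.
By Lemma \ref{Einstein}, $\MY(\Sigma)=\MY(\Sigma')\ge0$.
Equality holds if and only if $\Sigma'$ is spherical.
In that case the transverse holomorphic sectional curvature of $\Sigma'$ is a negative constant.
A Sasakian structure is locally determined by its transverse K\"ahler metric, so (1) holds.
Conversely, (1) implies $\MY(\Sigma)=0$ by Lemma \ref{Einstein}.

Thus (1) is equivalent to $\MY(\Sigma)=0$, and it implies (2).
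Clearly (2) implies (3).
By Theorem \ref{IA}, (3) implies $\MY(\Sigma)=0$.

If the Reeb flow is a free action of $\R/2\pi\Z$, then $\MY(\Sigma)$ is an integer.
By Theorem \ref{IA}, the inequality $\W(M)<v(\Sigma)^{-(n-1)/2}$ forces $\MY(\Sigma)<1$.
\end{proof}

\section{The complex Plateau problem}

\subsection{Complete intersection singularities}
Let $(V,x)\subset(\C^{n+1+\kappa},0)$ be an isolated complete intersection singularity, defined by $f=(f_1,\dots,f_\kappa)$.
It is a normal germ.
Let $\mathcal J\subset\cO_{V,x}$ be the ideal generated by the $\kappa\times\kappa$ minors of $df$.
This ideal is primary for the maximal ideal $\mathfrak m$.
We denote its Hilbert--Samuel multiplicity by $e(\mathcal J)$.

\begin{prop}\label{lci}
We have
\[
w(x)\ge\Big(\frac{(n+1)(n+2+\kappa)}{(n+2)\,\kappa}\Big)^{\frac{n+1}2}e(\mathcal J).
\]
\end{prop}

\begin{proof}
Take $(Y,A)$ as in Example \ref{blow}, such that $\mathcal J\cO_Y=\cO_Y(-E_0)$ is invertible.
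For $\epsilon>0$, the divisor $E=E_0+\epsilon A$ has a potential.
Indeed, we can add $\epsilon$ times a potential of $A$ to the logarithm of the sum of the squared absolute values of the minors.

Let $Q$ and $K$ be the image and the kernel of $df:\cO_Y^{n+1+\kappa}\to\cO_Y^\kappa$.
Locally, one minor generates $\mathcal J\cO_Y$.
By Cramer's rule, the corresponding $\kappa$ columns generate $Q$ freely.
Hence $Q$ is a vector bundle with $\det Q=\cO_Y(-E_0)$, and $K$ is a subbundle of rank $n+1$.
The differential of $\pi$ maps $T_Y$ holomorphically into $K$, and it is an isomorphism outside $\pi^{-1}(x)$.
So $\cE=\cO\oplus K$ is a model.

From $c(K)c(Q)=1$ we get $c_1(K)=-c_1(Q)$ and $c_2(K)=c_1(Q)^2-c_2(Q)$.
It follows that
\begin{align*}
\Delta(\cE)&=(n+3)\,c_1(Q)^2-2(n+2)\,c_2(Q)\\
&=\Big(1+\frac{n+2}\kappa\Big)c_1(Q)^2-\frac{n+2}\kappa\,\Delta(Q).
\end{align*}

We now apply Theorem \ref{BG} to $Q$, with the zero Higgs field, over the intersection of $V$ with a small ball.
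Near the boundary $Q=\cO^\kappa$, so we can take $h_0$ to be flat.
This gives $\Delta(Q)H^{n-2}\cdot E\le0$, and therefore
\[
q(\cE,E)\ge\frac{n+1}{n+2}\Big(1+\frac{n+2}\kappa\Big)\,c_1(Q)^2H^{n-2}\cdot E .
\]
As $\epsilon\to0$, the class $H$ tends to $c_1(Q)=-[E_0]$.
Both $c_1(Q)^2H^{n-2}\cdot E$ and $v(E)$ then tend to $(-[E_0])^n\cdot E_0=e(\mathcal J)$.
The proposition follows from the definition of $w(x)$.
\end{proof}

\subsection{The number of singular points}

\begin{example}\label{node}
The ordinary double point $\sum_{i=1}^{n+2}z_i^2=0$ is the vertex of the cone over the Stiefel manifold $\Sigma=V_2(\R^{n+2})$.
This Sasakian manifold is homogeneous and $\eta$-Einstein, and its leaf space is the quadric of dimension $n$.
We have
\[
v(\Sigma)=2,\qquad c_1=n\ell,\qquad c_2=\tfrac12(n^2-n+2)\ell^2 .
\]
Hence $\MY(\Sigma)=2(n+2)$.
By Lemma \ref{Einstein}, Proposition \ref{cone} and Theorem \ref{main},
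\[
w(x)=\W(\Sigma)=m(\Sigma)=2(n+2)^{\frac{n+1}2}.
\]
\end{example}

\begin{proof}[Proof of Theorem \ref{ID}]
For a hypersurface singularity, Teissier's formula \cite{Te} states that $e(\mathcal J)=\mu(x)+\mu'(x)$.
Proposition \ref{lci} with $\kappa=1$ gives
\begin{equation}\label{hyp}
w(x)\ge\Big(n+2-\frac1{n+2}\Big)^{\frac{n+1}2}\big(\mu(x)+\mu'(x)\big).
\end{equation}
Together with Theorem \ref{main}, this proves the second inequality.

For the other assertions, by Theorem \ref{main} and Example \ref{node}, it suffices to prove
\[
w(x)>2(n+2)^{\frac{n+1}2}
\]
for every complete intersection singularity other than the ordinary double point.
Take an embedding of minimal codimension $\kappa$.

Suppose that $\kappa=1$.
Then $\mu(x)\ge2$ and $\mu'(x)\ge1$.
By Bernoulli's inequality,
\begin{equation}\label{Bern}
\Big(1-\frac1{(n+2)^2}\Big)^{\frac{n+1}2}\ge1-\frac{n+1}{2(n+2)^2}\ge\frac{29}{32}.
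\end{equation}
So \eqref{hyp} gives $w(x)\ge\frac{87}{32}(n+2)^{(n+1)/2}$, which is enough.

Suppose that $\kappa\ge2$.
All the $f_i$ vanish to order at least $2$, so $\mathcal J\subset\mathfrak m^\kappa$.
Hence $e(\mathcal J)\ge\kappa^{n+1}e(\mathfrak m)\ge2\kappa^{n+1}$.
By Proposition \ref{lci},
\[
w(x)\ge2\Big(\frac{(n+1)(n+2+\kappa)\,\kappa}{n+2}\Big)^{\frac{n+1}2}.
\]
Since $(n+1)(n+2+\kappa)\kappa\ge2(n+1)(n+4)>(n+2)^2$, the proof is complete.
\end{proof}

\begin{remark}
By Example \ref{node} and \eqref{Bern}, the constant in the second inequality of Theorem \ref{ID} is within a factor $32/29$ of the best possible one, in every dimension.
No bound for the number of arbitrary singular points can hold.
Indeed, a non-trivial free quotient of the sphere has energy zero and encloses a singular point.
\end{remark}

\begin{proof}[Proof of Corollary \ref{IE}]
By \cite{HL} (see also \cite{Ya}), $M$ bounds a complex hypersurface $V$ in the given domain, which is smooth near $M$ and has only isolated singularities.
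Since $\dim V\ge3$, these singularities are normal.
Hence $V=\Omega$, and Theorem \ref{ID} shows that $V$ has no singular point.
The link in Example \ref{node} lies in the unit sphere of $\C^{n+2}$ and has energy exactly $2(n+2)^{(n+1)/2}$.
So the constant is optimal.
\end{proof}

\end{document}
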